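\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{A short proof of the splitting theorem for extremal K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of V.~Apostolov and H.~Huang~\cite{AH} on the splitting of extremal K\"ahler metrics on a product $X$ of polarized manifolds. The proof exchanges one factor between the two copies of $X$ in $X\times X$, and then applies the uniqueness of extremal metrics on $X\times X$. It does not need the additional hypotheses of \cite{AH}, and it works for any product class on a product of compact K\"ahler manifolds.
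\end{abstract}

\maketitle

\section{Introduction}
A K\"ahler metric on a compact complex manifold is {\it extremal}, in the sense of E.~Calabi~\cite{cal}, if it is critical for the squared $L^2$ norm of the scalar curvature among the metrics in its K\"ahler class. We identify a K\"ahler metric with its K\"ahler form $\omega$ and write $s_\omega$ for its scalar curvature. By \cite{cal}, $\omega$ is extremal exactly when $\grad_\omega s_\omega$ is a real holomorphic vector field, and we shall use only this description. Throughout, manifolds are compact and connected, and $\Aut_0(M)$ is the identity component of the group of biholomorphisms of $M$. For forms or cohomology classes on the factors of a product, $\oplus$ denotes the sum of their pull-backs.

A product of extremal metrics is extremal. This note is about the converse, which was raised for polarized manifolds by V.~Apostolov and H.~Huang~\cite{AH} and is stated for K\"ahler classes in \cite[Problem~0.1]{H}.

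\begin{prob}\label{problem}
Let $\Omega_i$ be a K\"ahler class on $X_i$, $i=1,\dots,r$. Must an extremal metric in the class $\Omega_1\oplus\cdots\oplus\Omega_r$ on $X_1\times\cdots\times X_r$ be a product of extremal metrics?
\end{prob}

We begin with what is known.

\smallskip
First, the K\"ahler--Einstein case goes back to S.-T.~Yau~\cite{yau}. Apostolov and Huang \cite[Theorem~1]{AH} gave a positive answer for $\Omega_i=2\pi c_1(L_i)$ with $L_i$ ample, under either of two hypotheses: the integral Futaki invariants of the product vanish, or at most one of the groups $\Aut_0(X_i,L_i)$ has a center of positive dimension. They approximate the extremal metric by relatively balanced metrics, following S.~K.~Donaldson~\cite{Do} and T.~Mabuchi, and split these by studying the convexity and properness of a Kempf--Ness function. Y.~Sano and C.~Tipler~\cite{ST} removed the two hypotheses by proving a sharper approximation theorem conjectured in \cite{AH}; equivalent approximation results are due to R.~Seyyedali~\cite{Se} and T.~Mabuchi~\cite{M2}.

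\smallskip
Second, H.~Huang~\cite{H} settled the case of toric factors. H.~Huang and L.~Sheng~\cite{HS} have recently extended this to toric generalized K\"ahler potentials, by averaging the symplectic potential over the factors of the moment polytope.

\smallskip
Third, an extremal metric is unique in its class up to $\Aut_0$ (Theorem~\ref{unique} below). As observed in \cite{AH}, this answers Problem~\ref{problem} once each $\Omega_i$ is known to contain an extremal metric. The difficulty singled out there is therefore one of existence: extremal metrics on the factors have to be produced from the one on the product.

\smallskip
We overcome this difficulty by an elementary symmetry argument, and obtain the following.

\begin{thm}\label{main}
Let $X_1,\dots,X_r$ be compact connected complex manifolds with K\"ahler classes $\Omega_1,\dots,\Omega_r$. Every extremal K\"ahler metric $\omega$ on $X=X_1\times\cdots\times X_r$ in the class $\Omega_1\oplus\cdots\oplus\Omega_r$ has the form
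$$\omega=\omega_1\oplus\cdots\oplus\omega_r,$$
where $\omega_i$ is an extremal K\"ahler metric on $X_i$ in the class $\Omega_i$.
\end{thm}

For $\Omega_i=2\pi c_1(L_i)$ this is \cite[Theorem~1]{AH} without its additional hypotheses, as in \cite{ST}. We do not know of an earlier proof for arbitrary K\"ahler classes.

\smallskip
Here is the proof in outline, for $X=Y\times Z$. Equip $X\times X$ with the extremal metric $\omega\oplus\omega$, and exchange the two copies of $Z$. This gives a second extremal metric in the same class, whose restriction to each slice $X\times\{x'\}$ is a product by construction (Section~\ref{s:exchange}). The two metrics differ by an element of $\Aut_0(X\times X)$, and such an element acts factor by factor (Section~\ref{s:products}). So the restriction of the first metric to a slice, which is $\omega$, is a product too (Section~\ref{s:proof}).

The uniqueness theorem is the one deep result we quote. It involves neither products nor the existence of extremal metrics. In the polarized case it predates \cite{AH} (see \cite{M1}), and in \cite{ST} it is a corollary of the approximation theorem on which the splitting proof there depends. Our argument involves no projective embeddings, energy functionals, choices of tori or limits.

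Taking two copies of an optimizer and applying a symmetry that mixes them is a familiar device in the theory of sharp inequalities, notably in the work of E.~H.~Lieb~\cite{Lieb}. Detecting a product by exchanging factors between two copies is the principle of the product test in quantum information theory, see~\cite{HM}. We have not seen either idea applied to Problem~\ref{problem}.

\section{Extremal metrics and automorphisms of a product}\label{s:products}
This section collects the known facts that we need. The first is the uniqueness theorem, in the form proved by R.~Berman and B.~Berndtsson \cite[Theorem~4.15]{BB}. We refer to \cite{BB} for its history, which includes work of S.~Bando--T.~Mabuchi, S.~K.~Donaldson and X.~X.~Chen--G.~Tian.

\begin{thm}\label{unique}
If $\eta_0$ and $\eta_1$ are cohomologous extremal K\"ahler metrics on a compact connected complex manifold $M$, then $\eta_0=F^*\eta_1$ for some $F\in\Aut_0(M)$.
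\end{thm}

The other two facts are standard, and we include their proofs.

\begin{lemma}\label{extremal}
Let $\alpha$ and $\beta$ be K\"ahler metrics on $Y$ and $Z$. Then $\alpha\oplus\beta$ is extremal if and only if $\alpha$ and $\beta$ both are.
\end{lemma}

\begin{proof}
The scalar curvature of $\alpha\oplus\beta$ at $(y,z)$ is $s_\alpha(y)+s_\beta(z)$, so its gradient is
$$\big((\grad_\alpha s_\alpha)(y),\ (\grad_\beta s_\beta)(z)\big).$$
This vector field is holomorphic if and only if both of its components are.
\end{proof}

\begin{lemma}\label{aut}
Let $Y$ and $Z$ be compact connected complex manifolds. Every element of $\Aut_0(Y\times Z)$ has the form $f\times h$ with $f\in\Aut_0(Y)$ and $h\in\Aut_0(Z)$.
\end{lemma}

\begin{proof}
Let $(V,W)$ be a holomorphic vector field on $Y\times Z$. For fixed $y$, the map $z\mapsto V(y,z)$ is holomorphic from $Z$ to the vector space $T_yY$, hence constant. Likewise $W$ is independent of $y$. So the flow of $(V,W)$ is the product of a holomorphic flow on $Y$ and one on $Z$. Such flows generate $\Aut_0(Y\times Z)$, because it is a connected Lie group whose Lie algebra consists of the holomorphic vector fields~\cite{BoMo}.
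\end{proof}

\section{The exchange involution $\sigma$}\label{s:exchange}
Let $X=Y\times Z$, and let $\omega$ be any K\"ahler metric on $X$ whose class has the form $\Omega_Y\oplus\Omega_Z$. On $X\times X=Y\times Z\times Y\times Z$ we define a holomorphic involution $\sigma$ and a K\"ahler metric $\tilde\omega$ by
\begin{equation}\label{sigma}
\sigma(y,z,y',z')=(y,z',y',z),\qquad \tilde\omega=\sigma^*(\omega\oplus\omega).
\end{equation}

\begin{prop}\label{exchange}
The metric $\tilde\omega$ has the following properties.
\begin{enumerate}
\item[\rm (i)] It is cohomologous to $\omega\oplus\omega$.
\item[\rm (ii)] For each $x'\in X$, its restriction to $X\times\{x'\}\cong Y\times Z$ is a product $\alpha\oplus\beta$ of K\"ahler metrics $\alpha\in\Omega_Y$ and $\beta\in\Omega_Z$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The class of $\omega\oplus\omega$ is $\Omega_Y\oplus\Omega_Z\oplus\Omega_Y\oplus\Omega_Z$. Pull-back by $\sigma$ fixes the first and third summands and exchanges the second and fourth, so it fixes the sum.

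(ii) By \eqref{sigma} we have $\tilde\omega=a^*\omega+b^*\omega$, where $a,b:X\times X\to X$ are given by
$$a(y,z,y',z')=(y,z'),\qquad b(y,z,y',z')=(y',z).$$
Once $x'=(y',z')$ is fixed, $a$ depends only on $y$ and $b$ only on $z$. Hence the restriction of $\tilde\omega$ is $\alpha\oplus\beta$, with
$$\alpha=\omega|_{Y\times\{z'\}},\qquad \beta=\omega|_{\{y'\}\times Z}.$$
These are K\"ahler metrics. Their classes are the restrictions of $\Omega_Y\oplus\Omega_Z$, namely $\Omega_Y$ and $\Omega_Z$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}
By induction on $r$, with $Y=X_1$ and $Z=X_2\times\cdots\times X_r$, we need only treat an extremal metric $\omega\in\Omega_Y\oplus\Omega_Z$ on $X=Y\times Z$.

The metric $\omega\oplus\omega$ on $X\times X$ is extremal by Lemma~\ref{extremal}. So is $\tilde\omega$, being its pull-back by a biholomorphism. The two are cohomologous by Proposition~\ref{exchange}(i). Theorem~\ref{unique} and Lemma~\ref{aut}, applied to $X\times X$, therefore give $f,h\in\Aut_0(X)$ such that
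\begin{equation}\label{compare}
\omega\oplus\omega=(f\times h)^*\tilde\omega.
\end{equation}
By Lemma~\ref{aut} again, $f=f_Y\times f_Z$ with $f_Y\in\Aut_0(Y)$ and $f_Z\in\Aut_0(Z)$.

Fix $x_0\in X$. The map $f\times h$ sends the slice $X\times\{x_0\}$ to the slice $X\times\{h(x_0)\}$ by $f$. On the latter slice, $\tilde\omega$ restricts to a product $\alpha\oplus\beta$ as in Proposition~\ref{exchange}(ii). Restricting \eqref{compare} to $X\times\{x_0\}$, we get
$$\omega=f^*(\alpha\oplus\beta)=f_Y^*\alpha\oplus f_Z^*\beta.$$
The K\"ahler metrics $f_Y^*\alpha$ and $f_Z^*\beta$ lie in $\Omega_Y$ and $\Omega_Z$, since $f_Y$ and $f_Z$ are isotopic to the identity. They are extremal by Lemma~\ref{extremal}. \qed

\begin{rem}
The assumption on the K\"ahler class cannot be dropped. On the square of an elliptic curve $\C/\Lambda$, the form
$$\sqrt{-1}\,\big(dy\wedge d\bar y+dz\wedge d\bar z+\tfrac12(dy\wedge d\bar z+dz\wedge d\bar y)\big)$$
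is a flat K\"ahler metric for which the two factors are not orthogonal. On the other hand, if $b_1(X_i)\neq0$ for at most one $i$, then every K\"ahler class on $X$ is a product class by the K\"unneth formula, and Theorem~\ref{main} applies to every extremal metric on $X$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} V.~Apostolov and H.~Huang, {\it A splitting theorem for extremal K\"ahler metrics}, J. Geom. Anal. {\bf 25} (2015), 149--170; arXiv:1212.3665.

\bibitem{BB} R.~J.~Berman and B.~Berndtsson, {\it Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. {\bf 30} (2017), 1165--1196; arXiv:1405.0401 (whose numbering we follow).

\bibitem{BoMo} S.~Bochner and D.~Montgomery, {\it Groups on analytic manifolds}, Ann. of Math. (2) {\bf 48} (1947), 659--669.

\bibitem{cal} E.~Calabi, {\it Extremal K\"ahler metrics}, in: Seminar on Differential Geometry, Ann. of Math. Stud. {\bf 102}, Princeton Univ. Press, 1982, 259--290.

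\bibitem{Do} S.~K.~Donaldson, {\it Scalar curvature and projective embeddings, I}, J. Differential Geom. {\bf 59} (2001), 479--522.

\bibitem{HM} A.~W.~Harrow and A.~Montanaro, {\it Testing product states, quantum Merlin--Arthur games and tensor optimization}, J. ACM {\bf 60} (2013), Art.~3.

\bibitem{H} H.~Huang, {\it A splitting theorem on toric varieties}, arXiv:1212.3729.

\bibitem{HS} H.~Huang and L.~Sheng, {\it Splitting and mixed deformations of toric generalized K\"ahler potentials}, arXiv:2611.19590.

\bibitem{Lieb} E.~H.~Lieb, {\it Gaussian kernels have only Gaussian maximizers}, Invent. Math. {\bf 102} (1990), 179--208.

\bibitem{M1} T.~Mabuchi, {\it Uniqueness of extremal K\"ahler metrics for an integral K\"ahler class}, Internat. J. Math. {\bf 15} (2004), 531--546.

\bibitem{M2} T.~Mabuchi, {\it Asymptotic polybalanced kernels on extremal K\"ahler manifolds}, Asian J. Math. {\bf 22} (2018), 647--664.

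\bibitem{ST} Y.~Sano and C.~Tipler, {\it A moment map picture of relative balanced metrics on extremal K\"ahler manifolds}, J. Geom. Anal. {\bf 31} (2021), 5941--5973; arXiv:1703.09458.

\bibitem{Se} R.~Seyyedali, {\it Relative Chow stability and extremal metrics}, Adv. Math. {\bf 316} (2017), 770--805; arXiv:1610.07555.

\bibitem{yau} S.-T.~Yau, {\it A splitting theorem and an algebraic geometric characterization of locally Hermitian symmetric spaces}, Comm. Anal. Geom. {\bf 1} (1993), 473--486.

\end{thebibliography}

\end{document}
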